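# Inverse mean curvature flow in globally hyperbolic spacetimes without volume decay or compactness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gerhardt proved that inverse mean curvature flow foliates the future of a closed mean convex hypersurface in a cosmological spacetime, assuming a mean curvature barrier and a strong volume decay condition. Kröner removed the barrier. We remove the volume decay condition and the compactness of the Cauchy hypersurface as well. Under the timelike convergence condition, the whole future of any spacelike Cauchy hypersurface $M$ with $\inf H>0$ is foliated by a canonical smooth inverse mean curvature flow, whose leaves may be noncompact. When $M$ has finite area, we give a necessary and sufficient condition for the area law $|M_t|=e^{-t}|M|$. It is strictly weaker than strong volume decay.

## 1. Introduction

Let $(N^{n+1},\bar g)$, $n\ge1$, be a smooth connected globally hyperbolic spacetime of signature $(-,+,\dots,+)$. Let $M$ be a smooth spacelike Cauchy hypersurface, and put $N_+=J^+(M)$. For a spacelike hypersurface with future unit normal $\nu$, set $A(X,Y)=-\langle\bar\nabla_X\nu,Y\rangle$ and $H=\operatorname{tr}A$. As in [G1], $H>0$ means that area decreases towards the future. Inverse mean curvature flow (IMCF) is the evolution $\dot x=H^{-1}\nu$.

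A smooth function $w$ is *temporal* if its gradient is timelike and past directed. We then write
$$|dw|=\sqrt{-\langle\bar\nabla w,\bar\nabla w\rangle},\qquad \nu_w=-\bar\nabla w/|dw|,\qquad H_w=-\operatorname{div}\nu_w .$$
The level sets of $w$ have mean curvature $H_w$ and move with speed $1/|dw|$. They therefore form an IMCF exactly when
$$H_w=|dw|. \tag{1}$$

A **solution** is a temporal function $w\in C^\infty(N_+)$ that satisfies (1) and vanishes on $M$. Equivalently, it is a smooth IMCF that starts at $M$ and foliates all of $N_+$. A **subsolution** is a function $w\in C^\infty(N_+)$, with $w\le0$ on $M$, which on $\{w>0\}$ is temporal and satisfies $H_w\ge|dw|$.

### Known results

Suppose $M$ is compact. Following Gerhardt [G1], $N$ has *volume decay* if a future end is foliated by the compact Cauchy level sets of a temporal function $\rho<b$, with $H_\rho>0$ and with areas tending to $0$ as $\rho\to b$. It has *strong volume decay* if, in addition, $H_\rho\ge\varphi(\rho)|d\rho|$ for a positive function $\varphi$ with $\int^b\varphi=\infty$. In that case, after reparametrising, $b=\infty$ and $H_\rho\ge|d\rho|$. A *future mean curvature barrier* is a sequence of closed spacelike hypersurfaces escaping to the future with $\min H\to\infty$.

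* Gerhardt [G1] assumes that $M$ is compact with $H>0$, that $\overline{\mathrm{Ric}}\ge0$ on timelike vectors, and that $N$ has a future mean curvature barrier and strong volume decay. He proves that the flow exists for all time and foliates $N_+$, and that $|M_t|=e^{-t}|M|$. He also shows that future directed curves from $M_t$ have length at most $ce^{-t/n}$.
* Kröner [K] (see also [G2, §7]) removes the barrier. He also allows $\overline{\mathrm{Ric}}\ge-n\kappa^2$ on unit timelike vectors, provided $H>n\kappa$ on $M$. Compactness and strong volume decay are still assumed.

To my knowledge, Kröner's theorem is the best previous result for general spacetimes. Gerhardt also shows that strong volume decay is necessary for a foliating flow that exists for all time *with compact leaves*. Without it, part of the hypersurface may reach the singularity in finite time, and the classical flow stops. We show that the rest of the hypersurface can always be continued, smoothly and canonically, until it has swept out all of $N_+$.

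### New results

Our only hypothesis is the following.

> **(H)** There are constants $\kappa\ge0$ and $h_0>0$, with $h_0\ge n\kappa$, such that $\overline{\mathrm{Ric}}(X,X)\ge-n\kappa^2$ for all unit timelike vectors $X$ on $N_+$, and $H\ge h_0$ on $M$.

The hypersurface $M$ need not be compact or complete, and nothing is assumed about the future end. Put
$$h(t)=\big(n^2\kappa^2+(h_0^2-n^2\kappa^2)e^{2t/n}\big)^{1/2}.$$

**Theorem 1.** *Assume* (H). *There is a solution $u$ such that $u\ge w$ for every subsolution $w$. In particular, $u$ is the unique greatest solution. Its leaves $M_t=\{u=t\}$ have the following properties.*

(a) *$H\ge h(t)$ on $M_t$.*

(b) *If $h_0>n\kappa$, every future directed causal curve starting on $M_t$ has length at most $n(h_0^2-n^2\kappa^2)^{-1/2}e^{-t/n}$.*

(c) *If $M$ is compact, the leaves agree with the classical flow for as long as that flow exists. If $N$ also has strong volume decay, the classical flow exists for all time.*

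For example, the future domain of dependence of any entire spacelike graph in Minkowski space with $\inf H>0$ is foliated by IMCF. No convexity or asymptotic condition is needed.

In general $u$ may be bounded, and area may be lost into the singularity. To measure the loss, define the *terminal area*
$$\mathcal A_\infty=\inf_{K\subset N_+\text{ compact}}\ \sup\{|S| : S\subset N_+\setminus K\text{ an achronal spacelike hypersurface}\}.$$
Here $S$ need not be closed or connected.

**Theorem 2.** *Assume* (H) *and $|M|<\infty$. The deficit $\delta(t)=e^{-t}|M|-|M_t|$ is nonnegative, and*
$$\sup_{t\ge0}\delta(t)\ \le\ \mathcal A_\infty\ \le\ \int_0^\infty\delta(t)\,dt. \tag{2}$$
*The following are equivalent:*

1. *$\mathcal A_\infty=0$;*
2. *$u$ obeys the area law $|M_t|=e^{-t}|M|$ for all $t\ge0$;*
3. *some solution obeys the area law.*

*When they hold, $u$ has range $[0,\infty)$ and is the only solution obeying the area law. They hold if $M$ is compact and $N$ has volume decay.*

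These theorems contain those of Gerhardt and Kröner. They are stronger even for cosmological spacetimes that have a barrier and volume decay.

**Proposition 3.** *For every $n\ge2$ there is a spacetime satisfying* (H) *with $\kappa=0$ and $M=\mathbb T^n$ that has a future mean curvature barrier and volume decay, but in which the classical flow exists only for $t<1$. In particular, strong volume decay fails.*

The proof has two main ingredients. The first is a set of estimates for IMCF that are local to the causal past. The second is an approximation by flows of speed $1/(H+P)$, where the penalty $P$ increases towards the future. Its key feature is a gradient estimate independent of the size of $P$.

The level set formulation is that of Huisken and Ilmanen [HI]. The idea of selecting a greatest solution by exhaustion comes from Xu's work [X] on weak Riemannian IMCF. The gradient estimates adapt arguments of Bartnik [B1, B2] and Gerhardt [G1]. Localised versions for other flows appear in [E, Ba].

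## 2. Preliminaries

We use the following theorem of Bernal and Sánchez [BS, Theorem 1.2 and §2]. Every globally hyperbolic spacetime has a temporal function onto $\mathbb R$ whose level sets are Cauchy hypersurfaces. Any given smooth spacelike Cauchy hypersurface can be taken as its zero set. Thus
$$N=\mathbb R\times M,\qquad \bar g=-\alpha^2d\tau^2+g_\tau,\qquad N_+=\{\tau\ge0\}.$$
Fix a smooth nondecreasing function $\chi$ with $\chi=0$ on $(-\infty,0]$ and $\chi=1$ on $[\frac12,\infty)$.

**Lemma 4.** *For every compact $K\subset N_+$ there is a temporal function $\sigma$ on $N_+$ such that $\sigma<0$ on $K$ and $\sigma=\tau+3$ outside a compact set.*

We call such a $\sigma$ a *cap function*. For $c\le2$, the set $\{\sigma\le c\}$ is compact. With each of its points, it contains the vertical segment from that point down to $M$.

*Proof.* Choose a finite set $E$ with $K\subset I^-(E)$. The set $N^\circ=I^-(M)\cup I^-(E)$ is open and connected, and contains the causal past of each of its points. Hence it is globally hyperbolic. Let $\theta$ be a temporal function from $N^\circ$ onto $\mathbb R$ with Cauchy level sets.

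Let $q\in\partial N^\circ$. Then $I^-(q)\subset N^\circ$. A future timelike curve with endpoint $q$ is future inextendible in $N^\circ$, so $\theta\to\infty$ along it. For each point $q'$ on this curve, $I^+(q')$ is a neighbourhood of $q$, and $\theta>\theta(q')$ on $I^+(q')\cap N^\circ$. Hence $\theta\to\infty$ at $\partial N^\circ$.

It follows that $f=\chi(\theta-\max_K\theta)$, extended by $1$, is smooth on $N$. It is nondecreasing along future causal curves and vanishes on $K$. On $N_+$ it equals $1$ outside the compact set $J^-(E)\cap N_+$. Take $\sigma=\tau+(c+3)f-c$ with $c>\max_K\tau$. ∎

**Touching principle.** For an ambient function $f$ and a spacelike hypersurface $\Sigma$,
$$\nabla^2f=\bar\nabla^2f|_{T\Sigma}-\nu(f)A. \tag{3}$$
Suppose $f$ is temporal near $q$ and $f|_\Sigma$ has a local maximum at $q$. Taking the trace of (3), both on $\Sigma$ and on the level set of $f$, gives
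$$\nu=\nu_f\quad\text{and}\quad H\ge H_f\quad\text{at }q. \tag{4}$$

**Flow coordinates.** Let $w$ be any solution. For $x\in M$, let $\Phi(t,x)$, $0\le t<T(x)$, be the maximal integral curve of $\nu_w/|dw|$ starting at $x$. The lifetime $T:M\to(0,\infty]$ is lower semicontinuous.

Since $M$ is Cauchy, every integral curve reaches $M$ when followed to the past. So $\Phi$ is a diffeomorphism from $\{0\le t<T(x)\}$ onto $N_+$. In these coordinates,
$$w=t,\qquad \bar g=-H^{-2}dt^2+\gamma_t,\qquad d\mu_{\gamma_t}=e^{-t}d\mu,$$
where $\mu$ is the area measure of $M$. In particular,
$$|\{w=t\}|=e^{-t}\mu\{T>t\}. \tag{5}$$

An achronal spacelike hypersurface $S\subset N_+$ meets each flow line at most once, and transversally. It is therefore a graph $t=\phi(x)$ over an open set $D\subset M$. Its metric is $\gamma_\phi-H^{-2}d\phi^2\le\gamma_\phi$, so
$$|S|\le\int_De^{-\phi}\,d\mu. \tag{6}$$

## 3. A priori estimates

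Hypothesis (H) is not used in this section. Let $Z$ be a compact subset of a spacetime, let $\sigma$ be temporal near $Z$, and let $P:\mathbb R\to[0,\infty)$ be smooth and nondecreasing. We consider spacelike hypersurfaces in $Z$ moving by
$$\dot x=F^{-1}\nu,\qquad F=H+P(\sigma)>0. \tag{7}$$
Put $\mathcal L=F^2\partial_t-\Delta$ and $v=\nu(\sigma)$. Then
$$|\nabla\sigma|^2=v^2-|d\sigma|^2,\qquad v\ge\ell_0:=\min_Z|d\sigma|>0.$$
In a fixed Riemannian background metric, $\nu$ and all unit tangent vectors have length at most $Cv$. A bound on $v$ thus means that the hypersurfaces are uniformly spacelike.

### Evolution equations

For normal speed $s$, the standard variation formulas (compare [G1]) are
$$\partial_td\mu=-sH\,d\mu,\qquad D_t\nu=\nabla s,\qquad \partial_tH=-\Delta s+\big(|A|^2+\overline{\mathrm{Ric}}(\nu,\nu)\big)s.$$
With $s=1/F$ they give
$$\mathcal L\log F=Q-|\nabla\log F|^2,\qquad Q:=|A|^2+\overline{\mathrm{Ric}}(\nu,\nu)+P'v. \tag{8}$$

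In (9)–(11), the constant $C$ depends only on $(Z,\bar g,\sigma)$, and not on $P$. By (3),
$$\mathcal L\sigma=(2F-P)v-\operatorname{tr}_{T\Sigma}\bar\nabla^2\sigma\ge-Pv-Cv^2. \tag{9}$$
In an orthonormal frame, $\nabla_iv=-A_{ik}\nabla_k\sigma+\bar\nabla^2\sigma(e_i,\nu)$. Hence
$$|\nabla v+A(\nabla\sigma)|\le Cv^2. \tag{10}$$
Differentiating again, and differentiating $v$ in time, we find
$$\Delta v=-\langle\operatorname{div}A,\nabla\sigma\rangle+|A|^2v-2A_{ik}\bar\nabla^2\sigma(e_i,e_k)-H\bar\nabla^2\sigma(\nu,\nu)+(\bar\nabla_{e_i}\bar\nabla^2\sigma)(e_i,\nu),$$
$$F^2\partial_tv=-\langle\nabla H,\nabla\sigma\rangle-P'|\nabla\sigma|^2+F\,\bar\nabla^2\sigma(\nu,\nu).$$
The Codazzi equation gives $|\langle\operatorname{div}A-\nabla H,\nabla\sigma\rangle|=|\overline{\mathrm{Ric}}(\nu,\nabla\sigma)|\le Cv^3$. Also $0<F\le\sqrt n|A|+P$. Therefore
$$\mathcal Lv\le-|A|^2v-P'|\nabla\sigma|^2+C\big(|A|v^2+v^3+Pv^2\big). \tag{11}$$

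Now suppose that $v$ and $F$ are bounded above, and allow constants to depend on these bounds and on $P$. The shape operator satisfies $\partial_tA=-\nabla^2s+sA^2+O(s)$. Simons' identity reads $\nabla^2H=\Delta A-|A|^2A+HA^2+O(1+|A|)$. By (3), $\nabla^2(P(\sigma))=O(1+|A|)$. Combining these,
$$\mathcal LA=-|A|^2A+(F+H)A^2-2F^{-1}\nabla F\otimes\nabla F+O(1+|A|).$$
Let $k$ be the largest principal curvature. Since $H\ge-P$, we have $k\le|A|\le Ck$ wherever $k\ge1$. At such points,
$$\mathcal Lk\le-k^3+Ck^2. \tag{12}$$
As usual, in maximum principle arguments (12) is applied to the smooth lower support function $A(e,e)/|e|^2$. Here $e$ is a top eigenvector, extended by radial parallel transport and independently of time.

### The estimates

Let $\sigma$ be a cap function, let $\Omega=\{\sigma<0\}\subset N_+$, and let $t_*\in(0,\infty]$. A *partial solution on $\Omega$ with final time $t_*$* is a temporal function $w:U\to[0,t_*)$ satisfying (1) on a relatively open set $U\subset\Omega$, such that

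* $w^{-1}(0)=M\cap\Omega$, and
* $\{w\le t\}$ is closed in $\Omega$ for every $t<t_*$.

Its level sets solve (7) with $P=0$ in $Z=\{\sigma\le0\}$. Every solution restricts to a partial solution with $t_*=\infty$.

**Lemma 5.**

(a) *There is $\Lambda_0=\Lambda_0(Z,\bar g,\sigma)$ with the following property. If $P'\ge\Lambda_0P$, then every flow (7) of closed hypersurfaces in $Z$ satisfies*
$$v\le C_1,\qquad F+|A|\le C_2.$$
*The constant $C_1$ depends only on $(Z,\bar g,\sigma)$ and the initial hypersurface, and not on $P$. The constant $C_2$ may also depend on $P$.*

(b) *Let $\sigma$ be a cap function and let $\varepsilon>0$. There is $C=C(N,M,\sigma,\varepsilon)$ such that every partial solution on $\{\sigma<0\}$ satisfies $v+H+|A|\le C$ on $U\cap\{\sigma\le-4\varepsilon\}$.*

*Proof.* We maximise test functions over the flow up to an arbitrary fixed time. In (b) the maxima exist because $\{w\le t\}\cap\{\sigma\le-\varepsilon\}$ is compact. A maximum at time $0$ is controlled by the initial data, so we only consider maxima at positive times.

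*Step 1: the bound on $v$.* Consider a maximum of $\log v+\psi(\sigma)$, where $y:=-\psi'>0$. We will choose $\psi$ so that $v<2\max_Z|d\sigma|$ at this point, which bounds the test function.

Suppose instead that $v\ge2\max_Z|d\sigma|$ there. Put $a=|A|/v$ and $\vartheta=|\nabla\sigma|^2/v^2\in[\frac34,1]$. At the maximum, $\nabla v=yv\nabla\sigma$. With $e=\nabla\sigma/|\nabla\sigma|$, inequality (10) gives
$$A(e,e)\le-(y-C)v. \tag{13}$$
Moreover,
$$0\le\mathcal L(\log v+\psi)=v^{-1}\mathcal Lv+y^2|\nabla\sigma|^2-y\,\mathcal L\sigma-\psi''|\nabla\sigma|^2.$$
Insert (9) and (11) and divide by $v^2$:
$$0\le-a^2+Ca+C(1+y)+y^2-\vartheta\psi''+v^{-1}\big[(C+y)P-\tfrac34P'\big]. \tag{14}$$
We take the same constant $C\ge1$, independent of $P$ and $\psi$, in (13) and (14).

For (a), choose $\psi=\exp(\lambda(\max_Z\sigma-\sigma))$ with $\lambda\ge2C$. Then $y\ge\lambda$ and $\psi''=\lambda y$. By (13), $a\ge y-C\ge C$, so $-a^2+Ca\le-y^2+3Cy$. The terms of (14) outside the bracket are thus at most $C+4Cy-\frac34\lambda y$. This is negative for $\lambda=8C$. With this $\lambda$, set $\Lambda_0=\frac43(C+\max_Zy)$. The bracket is then nonpositive, which contradicts (14).

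For (b), we have $P=0$ and $H>0$. Choose $\psi=m\log(-\sigma-\varepsilon)$ on $\{\sigma<-\varepsilon\}$, with $m\ge4n$. Then
$$\psi''=-y^2/m,\qquad y\ge m/\max_Z|\sigma|.$$
For large $m$, (13) shows that some principal curvature is at most $-(y-C)v<0$. If $n=1$, this contradicts $H>0$. If $n\ge2$, the other principal curvatures have sum at least $(y-C)v$, so
$$a^2\ge(1+\tfrac1n)(y-C)^2.$$
Absorbing $Ca$ by Young's inequality, we obtain from (14)
$$0\le-(1+\tfrac1{2n})(y-C)^2+(1+\tfrac1{4n})y^2+C'(1+y),$$
with $C'$ independent of $m$. This is false once $m$, and hence $y$, is large. So $v(-\sigma-\varepsilon)^m$ is bounded, and $v$ is bounded on $\{\sigma\le-2\varepsilon\}$.

*Step 2: the bound on $F$.* From now on constants may depend on $P$ and on the bounds already proved. Let $\eta=1$ in (a). In (b), let $\eta=-\sigma-2\varepsilon$ and work where $\eta>0$. In both cases $\mathcal L\log\eta\le C\eta^{-2}$, by (9).

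At a maximum of $\log F+2v/\ell_0+\log\eta$, (8) and (11) give
$$0\le-|A|^2+C|A|+C\eta^{-2}.$$
So $\eta|A|\le C$ there, and hence $\eta F\le C$ there. Since $v$ is bounded, $\eta F$ is bounded everywhere.

*Step 3: the bound on $A$.* Let $\eta=1$ in (a) and $\eta=-\sigma-3\varepsilon$ in (b). At a positive maximum of $\eta k$ with $k\ge1$, we have $\nabla\log k=-\nabla\log\eta$. By (12),
$$0\le\mathcal L(\log k+\log\eta)\le-k^2+Ck+C\eta^{-2}.$$
Thus $\eta k$ is bounded above. Since $H\ge-P$, this gives the bound on $|A|$. ∎

### Higher derivatives

Write the flow locally as a graph $\tau=\phi(t,x)$. Then (7) takes the form
$$\phi_t=\frac{G(x,\phi,D\phi)}{F},\qquad F=-a^{ij}(x,\phi,D\phi)\phi_{ij}+b(x,\phi,D\phi). \tag{15}$$
The coefficients are smooth for spacelike gradients, with $G>0$ and $(a^{ij})>0$.

Suppose the flow stays in a compact set and $v$, $|A|$, $F$ and $1/F$ are bounded. Then $D\phi$, $D^2\phi$, $\phi_t$ and $1/\phi_t$ are bounded, and (15) is uniformly parabolic. Differentiating (15) in $t$ gives a linear equation for $\phi_t$ with bounded coefficients. The Krylov–Safonov estimate bounds $\phi_t$ in a Hölder norm.

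On each time slice, elliptic Schauder estimates for $a^{ij}\phi_{ij}=b-G/\phi_t$ bound $D^2\phi$ in a spatial Hölder norm. Interpolation with the bound on $\phi_t$ gives Hölder continuity of $D\phi$ and $D^2\phi$ in time. Parabolic Schauder estimates then bound all derivatives of $\phi$.

These standard estimates (see [L]) are local. They hold down to $t=0$ for fixed smooth initial data. We refer to them as the *regularity estimates*.

## 4. The penalised flow

Assume (H). Fix a cap function $\sigma$ and numbers $R,t_*\in(0,\infty)$.

We first pass to a spatially closed spacetime. Choose a compact smooth domain $D\subset M$ whose interior contains the projection of the support of $\sigma-\tau-3$. Embed a neighbourhood of $D$ in a closed manifold $M'$, by doubling a slightly larger domain. If $M$ is compact, take $D=M'=M$.

Using a partition of unity, extend $\alpha$ and $g_\tau$ from $\mathbb R\times D$ to $N'=\mathbb R\times M'$. Extend $\sigma$ by $\tau+3$ to a temporal function on $N'_+=[0,\infty)\times M'$. The region $\{\sigma<2\}$ is then the same, with the same metric, in $N_+$ and in $N'_+$. Hypothesis (H) may fail in the rest of $N'_+$. The penalty will compensate for this.

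For $\Lambda>0$, let
$$P(r)=\Lambda e^{\Lambda r}\chi(r).$$
Then $P=0$ on $(-\infty,0]$, $P'\ge\Lambda P$ everywhere, and $P\ge\Lambda$ on $[\frac12,\infty)$.

**Proposition 6.** *For large $\Lambda$, the flow (7) in $N'$ starting from $\{0\}\times M'$ exists on $[0,t_*]$ as a smooth family of spacelike graphs over $M'$. On the leaf at time $t$:*

(i) *$F\ge h(t)$;*

(ii) *$R\tau\le t$ wherever $\sigma\ge1$;*

(iii) *$w\le t$ wherever $\sigma\le1$, for every subsolution $w$ on $N_+$ that satisfies $w\le R\tau$ on $\{\sigma\le1\}$.*

*Proof.* Put
$$\tau_1=\max_{\{\sigma\le1\}}\tau,\qquad \tau_2=\tau_1+t_*/R+1,\qquad Z=[0,\tau_2]\times M'.$$
None of these depends on $\Lambda$.

On the initial hypersurface, $H\ge h_0$ where $\sigma\le1$, and $P\ge\Lambda$ elsewhere. Hence $F\ge h_0$ initially if $\Lambda$ is large, and the parabolic equation (15) has a short-time solution. Consider the maximal subinterval of $[0,t_*]$ on which the flow is a smooth spacelike graph with $F>0$ and $\tau<\tau_2$.

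*Proof of* (i). Take $\Lambda\ge\Lambda_0$. By Lemma 5(a), $v$ is bounded independently of $\Lambda$. Hence $\overline{\mathrm{Ric}}(\nu,\nu)\ge-C_0$ along the flow, with $C_0$ independent of $\Lambda$. Increase $\Lambda$ so that $\Lambda\ge C_0$ and $\Lambda\ell_0\ge1+2h(t_*)/n$.

Wherever $F\le h(t_*)$, we then have
$$Q\ge\frac{(F-P)^2}{n}+\overline{\mathrm{Ric}}(\nu,\nu)+\Lambda\ell_0P\ge\frac{F^2}n+\overline{\mathrm{Ric}}(\nu,\nu)+P\ge\frac{F^2}n-n\kappa^2.$$
The last step uses (H) where $\sigma\le1$, and $P\ge C_0$ elsewhere.

By (8), $\frac12\partial_tF^2\ge Q$ at a spatial minimum of $F$. The function $h$ is nondecreasing and satisfies $\frac12(h^2)'=h^2/n-n\kappa^2$. So the locally Lipschitz function $z(t)=\min F(t,\cdot)^2-h(t)^2$ satisfies $z'\ge2z/n$ almost everywhere on $\{z<0\}$. Since $z(0)\ge0$, it follows that $z\ge0$.

*Proof of* (ii). The function
$$B=R\tau-R\tau_1\big(1-\chi(\sigma-\tfrac12)\big)$$
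is temporal and independent of $\Lambda$. It is nonpositive on $\{\tau=0\}$ and on $\{\sigma\le\frac12\}$, and it equals $R\tau$ on $\{\sigma\ge1\}$. Take $\Lambda>\max_Z(|dB|-H_B)$.

Suppose $B-t$ has a positive maximum on the flow up to some time. At that point $t>0$ and $\sigma>\frac12$. By (4), $H\ge H_B$ and $1\le\partial_tB=|dB|/F$. Thus
$$\Lambda\le P=F-H\le|dB|-H_B,$$
a contradiction. So $B\le t$, which gives (ii).

*Existence up to $t_*$.* By (ii), $\tau\le\max(\tau_1,t_*/R)\le\tau_2-1$. By (i) and Lemma 5(a), the quantities $v$, $|A|$, $F$ and $1/F$ are bounded. The regularity estimates and short-time existence show that the maximal subinterval is all of $[0,t_*]$.

*Proof of* (iii). Let $\varepsilon>0$. Suppose $w-(1+\varepsilon)t$ has a positive maximum on the compact part of the flow where $\sigma\le1$. This does not occur at $t=0$. Nor does it occur where $\sigma=1$, since there $w\le R\tau\le t$.

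At the maximum $w>0$, so (4) gives $F\ge H\ge H_w\ge|dw|$. Then $1+\varepsilon\le\partial_tw=|dw|/F\le1$, a contradiction. Letting $\varepsilon\to0$ proves (iii). ∎

The graphs move strictly towards the future. On the region swept out for $0\le t<t_*$, the arrival time is therefore a smooth temporal function whose gradient has norm $F$. Since $P(\sigma)=0$ on $\{\sigma<0\}$, its restriction to that set is a partial solution with final time $t_*$.

## 5. Proof of Theorem 1

By Lemma 4, we can choose cap functions $\sigma_j$ such that the sets $\Omega_j=\{\sigma_j<0\}$ exhaust $N_+$ and $\{\sigma_j\le2\}\subset\Omega_{j+1}$.

Every solution or partial solution satisfies $\bar\nabla w=-H\nu$. So Lemma 5(b) bounds $dw$ in a Riemannian background metric. Apply this with $\sigma_{j+1}$ and integrate along vertical segments. We obtain constants $R_j\ge j$ such that
$$w\le R_j\tau\quad\text{on }\{\sigma_j\le1\} \tag{16}$$
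for every solution $w$. Fix also an arbitrary subsolution $w_0$, for example $w_0=0$. Enlarge $R_j$ so that (16) holds for $w_0$ too.

Apply Proposition 6 with $\sigma=\sigma_j$, $R=R_j$ and $t_*=j$. Denote the flow by $X_j$ and the resulting partial solution on $\Omega_j$ by $u_j$. On the domain of $u_j$,
$$|du_j|\ge h(u_j)\ge h_0,\qquad u_j\ge w_0,\qquad u_j\ge w\ \text{ for every solution }w. \tag{17}$$

Fix $i$ and $\varepsilon>0$. For $j\ge i$, the function $u_j$ restricts to a partial solution on $\Omega_i$. Lemma 5(b), applied with $\sigma_i$, bounds $v$, $H$ and $|A|$ on the part of its domain in $\{\sigma_i\le-\varepsilon\}$, uniformly in $j$. In particular $\partial_\tau u_j\le C$ there.

Follow a vertical segment in $\{\sigma_i\le-\varepsilon\}$ upwards from $M$. As long as $u_j$ is defined, we have $u_j\le C\tau\le C'$. If $j>C'$, then $\{u_j\le C'\}\cap\Omega_i$ is closed in $\Omega_i$, while the domain of $u_j$ is open. So the whole segment lies in the domain. Thus $u_j$ is defined on all of $\{\sigma_i\le-\varepsilon\}$ for large $j$.

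On this set $du_j$ is bounded and $\partial_\tau u_j\ge h_0\alpha$. Near each point of $\{\sigma_i\le-2\varepsilon\}$, the flow is therefore a graph over a cylinder in $(t,x)$ of uniform size, truncated at $t=0$. The regularity estimates and the inverse function theorem bound all derivatives of $u_j$ on $\{\sigma_i\le-2\varepsilon\}$, uniformly in $j$.

A diagonal subsequence converges in $C^\infty_{\rm loc}(N_+)$ to a function $u$. By (17), $|du|\ge h(u)\ge h_0$, so $u$ is temporal. It vanishes on $M$ and satisfies (1). Hence $u$ is a solution and (a) holds.

Again by (17), $u$ dominates every solution. This property determines $u$, so $u$ does not depend on $w_0$. Since $u\ge w_0$ and $w_0$ was arbitrary, $u$ dominates every subsolution.

*Proof of* (b). Along a future causal curve $c$, the reverse Cauchy–Schwarz inequality gives $(u\circ c)'\ge h(u)|c'|$. If $c$ starts on $M_t$, then
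$$L(c)\le\int_t^\infty\frac{dr}{h(r)}\le\frac{n\,e^{-t/n}}{\sqrt{h_0^2-n^2\kappa^2}}.$$

*Proof of* (c). Let $M$ be compact and let $T^*$ be the maximal time of the classical flow. For any solution, the lifetime $T$ attains a minimum $t_1\in(0,\infty]$. For $t<t_1$, the maps $\Phi(t,\cdot)$ form a classical flow. By uniqueness of classical flows, the two agree and $t_1\le T^*$.

If $t_1<T^*$, a flow line with lifetime $t_1$ would converge in $N_+$ as $t\uparrow t_1$, contradicting its maximality. Hence
$$T^*=\min_MT. \tag{18}$$

Suppose now that $N$ has strong volume decay, normalised so that $H_\rho\ge|d\rho|$ and $\rho\to\infty$. For large $c$, extend $\rho-c$ from $\{\rho\ge c-1\}$ smoothly to $N_+$ by negative values. The result is a subsolution with compact sublevel sets. Since $u$ dominates it, $u$ has compact sublevel sets too. A flow line with finite lifetime would then stay in a compact set, which is impossible. So $T\equiv\infty$ and $T^*=\infty$. ∎

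## 6. Proof of Theorem 2

Put $K_i=\{\sigma_i\le0\}$. By (5), the deficit of any solution equals $e^{-t}\mu\{T\le t\}$, which is nonnegative.

**The upper bound in (2).** We prove it for an arbitrary solution. Let $T_i(x)$ be the time at which the flow line from $x$ leaves $K_i$, with $T_i(x)=0$ if $x\notin K_i$. Then $T_i\uparrow T$.

By (6), every achronal spacelike hypersurface in $N_+\setminus K_i$ has area at most $\int_Me^{-T_i}d\mu$. Dominated convergence and Fubini's theorem give
$$\mathcal A_\infty\le\int_Me^{-T}d\mu=\int_0^\infty e^{-t}\mu\{T\le t\}\,dt. \tag{19}$$

**The lower bound in (2).** Now $\Phi$ and $T$ refer to $u$, and $j$ runs through the convergent subsequence of Section 5. Fix $t>0$ and $i$. For $j>t$, let $S_j$ be the part of the leaf of $X_j$ at time $t$ that lies in $\{\sigma_j<1\}\setminus K_i$. Let $E_j$ be its preimage under $X_j(t,\cdot)$. Since $\sigma_j$ increases along flow lines, $E_j$ is an open subset of $M\cap\{\sigma_j<1\}$.

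The hypersurface $S_j$ is achronal in $N$. Indeed, a timelike curve between two of its points stays in $\{\sigma_j<1\}$, so it is also a timelike curve in the auxiliary spacetime $N'$. There the leaf is a spacelike graph over all of $M'$. A future timelike curve can cross such a graph only from below, and hence only once.

Along $X_j$ we have $\partial_td\mu=-(H/F)\,d\mu$, and $H/F\le1$. Therefore
$$|S_j|\ge e^{-t}\mu(E_j). \tag{20}$$

We claim that every $x$ with $T(x)\le t$ belongs to $E_j$ for all large $j$. The flow line of such a point leaves every compact set. Choose $t_x\in(0,T(x))$ with $\Phi(t_x,x)\notin K_i$. Since $u_j\to u$ smoothly, $X_j(\cdot,x)\to\Phi(\cdot,x)$ on $[0,t_x]$. For large $j$, the point $X_j(t_x,x)$ therefore lies in $\Omega_j\setminus K_i$ and has $\tau\ge c$, where $c>0$ is independent of $j$.

If this flow line reached $\{\sigma_j=1\}$ by time $t$, Proposition 6(ii) would give $jc\le R_jc\le t$. This is false for large $j$. So the line stays in $\{\sigma_j<1\}\subset N_+$ up to time $t$. It cannot return to $K_i$, because $\sigma_i$ increases along it. This proves the claim.

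By Fatou's lemma and (20),
$$\liminf_j|S_j|\ge e^{-t}\mu\{T\le t\}=\delta(t).$$
Every compact set lies in some $K_i$. Hence $\mathcal A_\infty\ge\delta(t)$, which completes the proof of (2).

**The equivalences.** The lower bound gives 1 ⇒ 2. The implication 2 ⇒ 3 is trivial, and (19) gives 3 ⇒ 1.

**Uniqueness.** Let $w$ be a solution obeying the area law, and let $t>0$. In the flow coordinates of $u$, the hypersurface $\{w=t\}$ is the graph of a function $\phi$ over an open set $D\subset M$. Since $u\ge w$, we have $\phi\ge t$. By (6),
$$e^{-t}|M|=|\{w=t\}|\le\int_De^{-\phi}d\mu\le e^{-t}|M|.$$
Equality and continuity force $\phi\equiv t$. So $u=w$ on every level set of $w$.

**Volume decay.** Let $\rho$ be as in the definition of volume decay. Since $H_\rho>0$, the area element of its level sets decreases along their orthogonal trajectories. The proof of (6) then shows that every achronal spacelike $S\subset\{\rho>r\}$ satisfies $|S|\le|\{\rho=r\}|$. The set $N_+\setminus\{\rho>r\}$ is compact, and $|\{\rho=r\}|\to0$ as $r\to b$. Hence $\mathcal A_\infty=0$. ∎

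## 7. Examples

### Proof of Proposition 3

Let $\mathbb T^n$ be a flat torus. Choose a smooth function $\zeta\ge0$ on it that vanishes exactly at one point $x_0$. Let $\omega(t)=e^{-1/(1-t)}$ for $t<1$ and $\omega(t)=0$ for $t\ge1$. For $t>-1$, put
$$\rho(t,x)=\omega(t)+e^{-t}\zeta(x).$$
The function $\rho$ and each of its derivatives are bounded, and $-\rho_t\ge\rho/4$. For small $\varepsilon>0$, define
$$N=\{\rho>0\}=\big((-1,\infty)\times\mathbb T^n\big)\setminus\big([1,\infty)\times\{x_0\}\big),$$
$$\bar g=-s^2dt^2+e^{-2t/n}|dx|^2,\qquad s=\varepsilon e^{-2t}\rho^2.$$

*Causality.* A future causal curve, parametrised by $t$, satisfies $|dx/dt|\le C\varepsilon\rho^2$. For small $\varepsilon$ it follows that $d\rho/dt\le-\rho/8$. So $-\rho$ is temporal, and past directed causal curves stay away from the deleted ray.

Every inextendible causal curve therefore runs to $t=-1$ in the past and has $\rho\to0$ in the future. Hence $M=\{t=0\}$ is a Cauchy hypersurface. So are the level sets $\Sigma_c=\{\rho=c\}$ for $0<c<e^{-1}$. Each $\Sigma_c$ is a graph $t=\phi_c(x)>0$ over the whole torus.

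*Ricci curvature.* The $t$-slices are flat and umbilic, with $H=1/s$. Put $\lambda=-\partial_t\log s\ge2$. For $Y$ tangent to a slice, the variation, Codazzi and Gauss equations give
$$s^2\,\overline{\mathrm{Ric}}(\nu,\nu)=\lambda-\tfrac1n+s\Delta s,\qquad s^2\,|\overline{\mathrm{Ric}}(\nu,Y)|=(1-\tfrac1n)|Y(s)|,$$
$$s^2\,\overline{\mathrm{Ric}}(Y,Y)=\tfrac{1-\lambda}n|Y|^2-s\nabla^2s(Y,Y).$$
In the slice metric, $|\nabla s|+s|\nabla^2s|\le C\varepsilon$. For $|Y|\le1$ and $n\ge2$, we conclude that
$$s^2\,\overline{\mathrm{Ric}}(\nu+Y,\nu+Y)\ge(1-\tfrac1n)\lambda-C\varepsilon\ge1-C\varepsilon>0.$$
Thus (H) holds with $\kappa=0$.

*Barrier and volume decay.* Put $p=-D_x\rho/\rho_t$. Then $|p|\le C/\rho$, and the first derivatives of $p$ are bounded by $C/\rho^2$. The future unit normal of the level sets of $\rho$ is
$$W^{-1}\big(s^{-1}\partial_t+se^{2t/n}p^i\partial_i\big),\qquad W=\big(1-s^2e^{2t/n}|p|^2\big)^{1/2}.$$
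The volume density of $\bar g$ is $se^{-t}$. Taking the divergence gives
$$sH_{\Sigma_c}=W^{-1}-\partial_t(W^{-1})-\partial_i\big(s^2e^{2t/n}p^iW^{-1}\big)=1+O(\varepsilon^2),$$
uniformly in $c$. Hence $H_{\Sigma_c}\ge1/(2\varepsilon c^2)\to\infty$ as $c\to0$.

The $\Sigma_c$ foliate a future end, so they provide a mean curvature barrier. Also $\phi_c(x)\to\infty$ for every $x\ne x_0$, so $|\Sigma_c|\le\int e^{-\phi_c}dx\to0$. Thus $N$ has volume decay.

*The flow.* Since $|dt|=1/s=H$, the function $t$ is a solution. Its lifetime is $1$ at $x_0$ and infinite elsewhere. By (18), the classical flow has maximal time $1$. By Theorem 1(c), strong volume decay fails. ∎

In this example $t$ obeys the area law, so $u=t$ by Theorem 2. The leaves are tori for $t<1$ and punctured tori for $t\ge1$.

### Sharpness

The threshold $h_0\ge n\kappa$ in (H) cannot be lowered. De Sitter space, with metric $-d\tau^2+\cosh^2\!\tau\,g_{S^n}$, has $\kappa=1$. The slice $\{\tau=\tau_0\}$ with $\tau_0<0$ has $H=n\tanh|\tau_0|$, which can be arbitrarily close to $n$. Its classical flow converges to $\{\tau=0\}$, where $H=0$, at the finite time $n\log\cosh\tau_0$.

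The proof of (18) does not use (H), so any solution would agree with this flow. It would then have $|dw|=0$ on $\{\tau=0\}$. Hence no solution exists.

Both inequalities in (2) are equalities whenever $T$ is constant. For an example with $\mathcal A_\infty>0$, take $-d\tau^2+(2-\tau)^2|dx|^2$ on $(-1,1)\times\mathbb T^n$ and $M=\{\tau=0\}$. Then $T\equiv n\log2$, and all three quantities in (2) equal $2^{-n}|M|$.

## References

[B1] R. Bartnik, *Existence of maximal surfaces in asymptotically flat spacetimes*, Comm. Math. Phys. 94 (1984), 155–175.

[B2] R. Bartnik, *Regularity of variational maximal surfaces*, Acta Math. 161 (1988), 145–181.

[Ba] P. Bayard, *Entire scalar curvature flow and hypersurfaces of constant scalar curvature in Minkowski space*, arXiv:0809.2360.

[BS] A. N. Bernal and M. Sánchez, *Further results on the smoothability of Cauchy hypersurfaces and Cauchy time functions*, Lett. Math. Phys. 77 (2006), 183–197; arXiv:gr-qc/0512095.

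[E] K. Ecker, *Interior estimates and longtime solutions for mean curvature flow of noncompact spacelike hypersurfaces in Minkowski space*, J. Differential Geom. 46 (1997), 481–498.

[G1] C. Gerhardt, *The inverse mean curvature flow in cosmological spacetimes*, Adv. Theor. Math. Phys. 12 (2008), 1183–1207; arXiv:math/0403097.

[G2] C. Gerhardt, *Curvature flows in semi-Riemannian manifolds*, arXiv:0704.0236.

[HI] G. Huisken and T. Ilmanen, *The inverse mean curvature flow and the Riemannian Penrose inequality*, J. Differential Geom. 59 (2001), 353–437.

[K] H. Kröner, *A note on inverse mean curvature flow in cosmological spacetimes*, arXiv:1211.5046.

[L] G. M. Lieberman, *Second Order Parabolic Differential Equations*, World Scientific, 1996.

[X] K. Xu, *Inverse mean curvature flow with outer obstacle*, arXiv:2405.15181.
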